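\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\DGA}{DGA}
\DeclareMathOperator{\ad}{ad}
\def\dbar{\overline\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\sbr}[2]{[ {#1} \bullet {#2} ]}
\newcommand{\bW}{\overline{W}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\  q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Differential Gerstenhaber Algebras\\ Characterize Complex Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that complex nilmanifolds are recognized, among all compact complex manifolds, by the homotopy type of their differential Gerstenhaber algebra. As an application we determine, in every dimension, all weak mirror images of a symplectic nilmanifold. Each of them is a nilmanifold with an invariant complex structure, and the two complexified Lie algebras are dual semi-direct products. Exactly eight of the twenty-six symplectic nilpotent algebras of dimension six have a mirror image.
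\end{abstract}

\noindent{Keywords: Nilmanifold, Gerstenhaber Algebra, Manin Triple, Complex Structure, Symplectic Structure, Mirror Symmetry.}

\

\noindent{AMS Subject Classification: Primary 32G05. Secondary 32M10, 16E45, 17B30, 17B62, 53D37.}

\section{Introduction}

A nilmanifold is the quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice. We call it a complex nilmanifold when it carries a complex structure induced by a left-invariant one on $G$. These spaces are the main testing ground for mirror symmetry outside K\"ahler geometry.

A complex manifold $X$ and a symplectic manifold $(Y,\Omega)$ each have a differential Gerstenhaber algebra (DGA), which controls their extended deformations. Following Merkulov \cite{Mer}, two such manifolds of equal dimension form a \emph{weak mirror pair} if these algebras have the same homotopy type, i.e.\ if a chain of quasi-isomorphisms joins them.

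Poon found such pairs on Kodaira surfaces \cite{Poon}. Cleyton and Poon computed the invariant DGAs of all nilpotent complex structures in dimension six, and decided which pseudo-K\"ahler nilpotent algebras mirror themselves \cite{CP}. They left open the search for all mirror pairs. Cleyton, Lauret and Poon constructed pairs from dual semi-direct products \cite{CLP}, and Grandini, Poon and Rolle obtained others by generalized deformations \cite{GPR}. Recently Hasegawa, Sillari and Tomassini proved that invariant forms compute the Dolbeault cohomology of every complex nilmanifold \cite{HST}. These results on nilmanifolds begin with a Lie group on each side. Nothing in the definition, however, says that a mirror image of a nilmanifold is locally homogeneous, or even aspherical. Moreover, the classification in \cite{CP} concerns a single homomorphism rather than a chain. So we ask: given a symplectic nilmanifold $(Y,\Omega)$, for which compact complex manifolds $X$ is there a chain of quasi-isomorphisms
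\[
\DGA(X)\longleftarrow\cdots\longrightarrow\DGA(Y,\Omega)\ ?
\]
We answer this question in all dimensions.

Section \ref{sec:dga} fixes the notation and introduces \emph{nilpotent DGAs}, the finite dimensional algebras attached to nilpotent Manin triples. In Section \ref{sec:tw} we replace a chain issuing from a nilpotent DGA by one solution of a Maurer--Cartan equation (Proposition \ref{weak=twisted}). The Koszul duality behind this step is familiar from Tamarkin's work on Lie bialgebras \cite{Tam}.

Section \ref{sec:char} contains the main result, Theorem \ref{main}: \emph{a compact complex $n$-fold $X$ is a complex nilmanifold if and only if some nilpotent DGA maps to $\DGA(X)$, up to homotopy, non-trivially on cohomology of degree $2n$.} No assumption is made on the fundamental group, the tangent bundle or the metrics of $X$. The closest classical statement is Wang's theorem on manifolds with trivial tangent bundle \cite{Wang}. In the proof, the Maurer--Cartan equation becomes a system of differential equations on $X$, from which we extract a flat Cartan geometry with a nilpotent model.

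In Section \ref{sec:class} we classify. Theorem \ref{mirror} lists the mirror images of any symplectic nilmanifold. It shows that, over $\CC$, dual semi-direct products account for all of them. Theorem \ref{either} shows that if one member of an arbitrary weak mirror pair resembles a nilmanifold in a much weaker sense, then the complex member is one.

Finally, Section \ref{sec:appl} returns to dimension six. Theorem \ref{six} names the symplectic nilmanifolds that have a mirror image. Theorem \ref{self} shows that chains add exactly one algebra, $\lie h_{11}$, to the list of self-mirrors in \cite{CP}.

\section{Differential Gerstenhaber Algebras}\label{sec:dga}

\subsection{Preliminaries}

Manifolds are connected, and repeated indices are summed. A DGA is a $\mathbb Z$-graded, graded commutative, unital complex algebra with a differential $d$ of degree $1$ and a graded Lie bracket of degree $-1$. Our signs are those of \cite{CP}:
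\begin{align*}
\sbr ab&=-(-1)^{(|a|+1)(|b|+1)}\sbr ba,\\
\sbr a{bc}&=\sbr ab c+(-1)^{(|a|+1)|b|}b\sbr ac,\\
d\sbr ab&=\sbr{da}b+(-1)^{|a|+1}\sbr a{db}.
\end{align*}
The graded tensor product of two DGAs is a DGA in which the two factors have zero bracket with each other. A quasi-isomorphism is a homomorphism of DGAs that is bijective on cohomology.

\begin{definition}
A \emph{weak morphism} from $A$ to $C$ is a finite chain of homomorphisms $A\to C_1\leftarrow C_2\to\cdots\to C$ in which the backward arrows are quasi-isomorphisms. It induces a map $H(A)\to H(C)$. If all arrows are quasi-isomorphisms, $A$ and $C$ are \emph{equivalent}, and we write $A\simeq C$.
\end{definition}

\subsection{DGA of complex manifolds}

Let $X$ be a compact complex manifold of dimension $n$, with holomorphic tangent bundle $T_X$ and canonical bundle $K_X$. Then $\DGA(X)$ consists of the smooth $(0,q)$-forms with values in $\wedge^pT_X$, placed in degree $p+q$, with the differential $\dbar$ and the Schouten bracket. For $(1,0)$-vector fields $T,T'$, for $(0,1)$-forms $\alpha,\alpha'$, a $(0,1)$-vector field $\bW$ and a function $f$,
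\begin{gather*}
\sbr{T+\alpha}{T'+\alpha'}=[T,T']+\iota_Td\alpha'-\iota_{T'}d\alpha,\qquad \sbr{T+\alpha}{f}=Tf,\\
(\dbar T)(\bW)=[\bW,T]^{1,0}.
\end{gather*}
The cohomology is $\bigoplus H^q(X,\wedge^pT_X)$. By Serre duality,
\begin{equation}\label{serre}
H^{2n}(\DGA(X))=H^n(X,K_X^{-1})\cong H^0(X,K_X^2)^*.
\end{equation}

On a complex nilmanifold $(\Gamma\backslash G,J)$ the invariant elements form the subalgebra $\DGA(\lie g,J)=\wedge(\lie g^{1,0}\oplus\lie g^{*(0,1)})$ studied in \cite{CP}. Since $\lie g^{0,1}$ acts nilpotently on $\lie g_\CC/\lie g^{0,1}$, the bundle $T_X$ is \emph{unipotent}: it is filtered by holomorphic subbundles whose successive quotients are trivial line bundles. For the same reason invariant $(n,0)$-forms are holomorphic. Contraction with such a form turns \cite[Theorem 1.1]{HST} into the following statement. It is not used before Section \ref{sec:class}.

\begin{theorem}[Hasegawa--Sillari--Tomassini]\label{HST}
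For every complex nilmanifold $X=(\Gamma\backslash G,J)$, the inclusion $\DGA(\lie g,J)\to\DGA(X)$ is a quasi-isomorphism.
\end{theorem}

\subsection{DGA of symplectic manifolds}

The complex-valued forms on a Poisson manifold make up a DGA under the Koszul bracket, which is determined by $\sbr{df}{g}=\{f,g\}$ and $\sbr{df}{dg}=d\{f,g\}$. For a symplectic manifold this is $\DGA(Y,\Omega)$. We write $\DGA(Y,0)$ for the de Rham algebra with zero bracket. It is known that the Koszul bracket is homotopically trivial \cite{ST} \cite{FM}. We need a version that keeps track of the product.

\begin{lemma}\label{zero}
$\DGA(Y,\Omega)\simeq\DGA(Y,0)$.
\end{lemma}
\bproof
Let $\pi$ be the Poisson tensor of $\Omega$. Give $Y\times\RR$ the Poisson tensor $t\pi$, where $t$ is the coordinate on $\RR$. The slices $t=1$ and $t=0$ are Poisson submanifolds. Hence restriction to either slice is a homomorphism of DGAs, and it is bijective on cohomology.
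\eproof

\begin{definition}
A compact complex $n$-fold $X$ and a closed symplectic $2n$-manifold $(Y,\Omega)$ form a \emph{weak mirror pair} if $\DGA(X)\simeq\DGA(Y,\Omega)$.
\end{definition}

\subsection{Nilpotent DGAs}\label{nilDGA}

A Manin triple $(\lie d,\lie l,\lie l^*)$ is a finite dimensional complex Lie algebra $\lie d$ with an invariant non-degenerate symmetric form $\langle-,-\rangle$ and two complementary isotropic subalgebras. The form identifies the second subalgebra with the dual of the first. In dual bases write
\[
[e_i,e_j]=c_{ij}^ke_k,\qquad [e^i,e^j]=f^{ij}_ke^k .
\]
These constants determine the bracket of $\lie d$. The exterior algebras
\begin{equation}\label{AB}
A=\wedge\lie l^*,\quad de^k=-\tfrac12c_{ij}^ke^ie^j,\qquad\quad
B=\wedge\lie l,\quad \delta e_k=\tfrac12f^{ij}_ke_ie_j
\end{equation}
are DGAs under their Schouten brackets \cite{KS}.

\begin{definition}
A \emph{nilpotent DGA} is the algebra $A$ of a Manin triple in which $\lie d$ is nilpotent.
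\end{definition}

There are two basic examples. If $\lie h$ is a complex nilpotent algebra, then $\wedge\lie h^*$ with zero bracket is a nilpotent DGA, with $\lie d=\lie h\ltimes\lie h^*$ and $\lie l=\lie h$. If $J$ is any complex structure on a nilpotent algebra $\lie g$, then $\DGA(\lie g,J)$ is a nilpotent DGA, with
\begin{equation}\label{triple}
\lie d=\lie g_\CC\ltimes\lie g_\CC^*,\qquad \lie l=\lie g^{0,1}\oplus\lie g^{*(1,0)},\qquad \lie l^*=\lie g^{1,0}\oplus\lie g^{*(0,1)} .
\end{equation}
Here $\lie l^*$ and $\lie l$ are the algebras $\lie f^1$ and $\overline{\lie f}{}^1$ of \cite[Section 2.2]{CP}.

\section{Twisted Morphisms}\label{sec:tw}

Fix a nilpotent DGA $A$, with $B$ as in \eqref{AB}. Let $B_+=\wedge^{\ge1}\lie l$. For any DGA $C$, denote by $D=d+\delta$ the differential of $C\otimes B$.

\subsection{Structure equations}

\begin{definition}
A \emph{twisted morphism} from $A$ to $C$ is an element $\Theta\in C\otimes B_+$ of total degree two such that
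\begin{equation}\label{MC}
D\Theta+\tfrac12\sbr\Theta\Theta=0 .
\end{equation}
\end{definition}

For $a,b\in C^1$, $f\in C^0$, $x,y\in\lie l$ and $z\in\wedge^2\lie l$, the axioms give
\begin{equation}\label{rules}
\sbr{ax}{by}=\sbr ab xy+ab[x,y],\qquad \sbr{ax}{fz}=fa\sbr xz-\sbr af xz .
\end{equation}
Let $a^ie_i$ be the component of $\Theta$ in $C^1\otimes\lie l$. The component of \eqref{MC} in $C^2\otimes\lie l$ is
\begin{equation}\label{E1}
da^k=-\tfrac12c_{ij}^ka^ia^j .
\end{equation}
So $e^i\mapsto a^i$ defines a map $\phi_\Theta\colon A\to C$ that preserves products and differentials, although it may not preserve brackets. The map \emph{induced} by $\Theta$ on cohomology is that of $\phi_\Theta$.

\begin{lemma}\label{structure}
Suppose that $C$ vanishes in negative degrees. Write $\Theta=a^ie_i+\frac12r^{ij}e_ie_j$ with $r^{ij}=-r^{ji}\in C^0$. In $C^0\otimes\lie d$ put
\[
F^i=e^i-r^{ij}e_j,\qquad g^{ij}_k=\langle[F^i,F^j],e_k\rangle,\qquad t^{ijk}=\langle[F^i,F^j],F^k\rangle .
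\]
Then $\Theta$ is a twisted morphism if and only if \eqref{E1} holds together with
\begin{gather}
\sbr{a^i}{a^j}+dr^{ij}=g^{ij}_ka^k,\label{E2}\\
\sbr{a^i}{r^{jk}}+\sbr{a^j}{r^{ki}}+\sbr{a^k}{r^{ij}}=t^{ijk}.\label{E3}
\end{gather}
\end{lemma}
\bproof
By \eqref{rules}, the components of \eqref{MC} in $C^1\otimes\wedge^2\lie l$ and $C^0\otimes\wedge^3\lie l$ are
\begin{gather*}
\big(dr^{ij}+\sbr{a^i}{a^j}-(f^{ij}_k-c^i_{km}r^{mj}-c^j_{km}r^{im})a^k\big)e_ie_j=0,\\
\big(-r^{km}f^{ij}_m+r^{im}r^{j\ell}c^k_{m\ell}-\sbr{a^k}{r^{ij}}\big)e_ie_je_k=0 .
\end{gather*}
There are no further components. Invariance of $\langle-,-\rangle$ shows that $g^{ij}_k=f^{ij}_k-c^i_{km}r^{mj}-c^j_{km}r^{im}$, and that $t^{ijk}$ is the cyclic sum of $-r^{km}f^{ij}_m+r^{im}r^{j\ell}c^k_{m\ell}$.
\eproof

In particular $e^ie_i$ is a twisted morphism from $A$ to itself, and it induces the identity. The $F^i$ are mutually orthogonal and dual to the $e_i$. Therefore
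\begin{equation}\label{moving}
[e_k,F^i]=g^{ij}_ke_j-c^i_{km}F^m,\qquad [F^i,F^j]=g^{ij}_kF^k+t^{ijk}e_k .
\end{equation}

\subsection{Comparison with weak morphisms}

Let $\lie l_1=\lie l$ and $\lie l_{s+1}=[\lie l,\lie l_s]$, and take the basis $e_i$ adapted to this series. Give weight $2s-1$ to the basis vectors in $\lie l_s\setminus\lie l_{s+1}$, and extend the weight additively to monomials. Let $B_w$ be the span of the monomials of weight at least $w$. Then $B_1=B_+$, $B_w=0$ for large $w$, and
\begin{equation}\label{weights}
B_wB_{w'}\subset B_{w+w'},\qquad \sbr{B_w}{B_{w'}}\subset B_{w+w'+1},\qquad \delta B_w\subset B_{w+1}.
\end{equation}
For the last inclusion, note that $\delta\lie l\subset B_2$. As $\delta$ is a derivation of the bracket, induction gives $\delta\lie l_s\subset B_{2s}$.

\begin{proposition}\label{weak=twisted}
A map $H(A)\to H(C)$ is induced by a weak morphism if and only if it is induced by a twisted morphism.
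\end{proposition}
\bproof
Given a weak morphism, we carry $e^ie_i$ along the chain. Homomorphisms push twisted morphisms forward, so only the backward arrows need attention. The argument is that of Goldman and Millson \cite{GM}.

First let $C'\to C$ be a surjective quasi-isomorphism, with acyclic kernel $N$. Lift a twisted morphism $\Theta$ to any element $\Theta'\in C'\otimes B_+$ of degree two. Then $R=D\Theta'+\frac12\sbr{\Theta'}{\Theta'}$ lies in $N\otimes B_w$ for some $w\ge1$. The identity $DR+\sbr{\Theta'}{R}=0$ and \eqref{weights} show that the part of $R$ of weight $w$ is $d$-closed. So it equals $d\mu$ with $\mu\in N\otimes B_w$. Replacing $\Theta'$ by $\Theta'-\mu$ moves $R$ into $N\otimes B_{w+1}$. After finitely many steps $R=0$.

Now let $\psi\colon C'\to C$ be any quasi-isomorphism. Give $\CC[t,dt]$ the zero bracket, and form the DGA
\[
C''=\{(b,c)\in C'\times(C\otimes\CC[t,dt]) : c|_{t=0}=\psi(b)\}.
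\]
The map $(b,c)\mapsto c|_{t=1}$ is a surjective quasi-isomorphism. On cohomology it agrees with $(b,c)\mapsto\psi(b)$. So we may lift $\Theta$ to $C''$ and project it to $C'$. This proves one implication.

For the converse, let $b_\mu$ run over the monomial basis of $B_+$. Let $Q$ be the free Gerstenhaber algebra on generators $q^\mu$ of degree $2-|b_\mu|$, and put $\Theta_Q=q^\mu b_\mu$. Equation \eqref{MC} for $\Theta_Q$ defines $dq^\mu$, and the Jacobi identity gives $d^2=0$. Homomorphisms $Q\to C$ are then the same as twisted morphisms from $A$ to $C$. Let $\epsilon\colon Q\to A$ correspond to $e^ie_i$.

Give $q^\mu$ the weight of $b_\mu$, and $e^i$ the weight of $e_i$. This defines increasing filtrations of $Q$ and $A$, exhaustive and bounded below, which $\epsilon$ preserves. By \eqref{weights}, the constants $c^k_{ij}$ and $f^{ij}_k$ disappear in the associated graded complexes. Thus $\operatorname{gr}\epsilon$ is obtained, after the degree shift, by applying the symmetric algebra functor to the cobar-bar resolution of the abelian Lie algebra on the space $\lie l^*$. That resolution is a quasi-isomorphism \cite[Section 11.3]{LV}. Hence so is $\epsilon$.

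If $\chi\colon Q\to C$ corresponds to $\Theta$, then $\epsilon\phi_{\Theta_Q}$ is the identity and $\chi\phi_{\Theta_Q}=\phi_\Theta$. So the weak morphism $A\leftarrow Q\to C$ induces the same map as $\Theta$.
\eproof

\section{Characterization of Complex Nilmanifolds}\label{sec:char}

Let $X$ be a compact complex $n$-fold, and $\Theta$ a twisted morphism from a nilpotent DGA to $\DGA(X)$. Write $a^i=T^i+\alpha^i$, where $T^i$ is a $(1,0)$-vector field and $\alpha^i$ is a $(0,1)$-form. The $r^{ij}$ are smooth functions. Sorted by type, equations \eqref{E1}, \eqref{E2} and \eqref{E3} read
\begin{gather}
\dbar\alpha^k=-\tfrac12c^k_{ij}\alpha^i\wedge\alpha^j,\qquad
\dbar T^k=-c^k_{ij}\alpha^i\wedge T^j,\qquad
c^k_{ij}T^i\wedge T^j=0,\label{X1}\\
[T^i,T^j]=g^{ij}_kT^k,\qquad
\dbar r^{ij}+\iota_{T^i}d\alpha^j-\iota_{T^j}d\alpha^i=g^{ij}_k\alpha^k,\label{X2}\\
T^ir^{jk}+T^jr^{ki}+T^kr^{ij}=t^{ijk}.\label{X3}
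\end{gather}

\subsection{The tangent bundle}

\begin{lemma}\label{span}
Suppose that $H^0(X,K_X^2)\ne0$. If the $T^i$ span $T^{1,0}X$ at one point, they do so at every point.
\end{lemma}
\bproof
Extend $e^i\mapsto T^i$ to a map $\tau\colon\wedge^n\lie l^*\to C^\infty(K_X^{-1})$. It is non-zero by hypothesis. By \eqref{X1}, $\dbar\tau(z)=\alpha^k\wedge\tau(e_k\cdot z)$, where $\lie l$ acts by the coadjoint representation. This action is nilpotent, so there is a $z$ with $\tau(z)\neq0$ and $\tau(\lie l\cdot z)=0$. Then $\tau(z)$ is holomorphic. The product of $\tau(z)^2$ with a non-zero section of $K_X^2$ is a non-zero holomorphic function, hence a non-zero constant. So $\tau(z)$ vanishes nowhere.
\eproof

\subsection{An involutive subbundle}

Equip the sections of the bundle $T_\CC X\oplus\lie d$ with the bracket
\begin{equation}\label{algebroid}
[(v,x),(w,y)]=\big([v,w],\;vy-wx+[x,y]\big).
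\end{equation}
On functions with values in a $\lie d$-module, this is the commutator of the operators $v+x$ and $w+y$. For a smooth complex subbundle $\cS$, put $I_p=\{x\in\lie d:(0,x)\in\cS_p\}$.

\begin{definition}
A subbundle $\cS\subset T_\CC X\oplus\lie d$ is \emph{admissible} if its sections are closed under \eqref{algebroid} and, at every point $p$,
\begin{enumerate}[{\rm(a)}]
\item every vector $v\in T_\CC X$ has a lift $(v,x)\in\cS$;
\item if $v$ has type $(0,1)$, then $x$ may be chosen in $\lie l$;
\item the map $v\mapsto x$ is an isomorphism $T^{1,0}_pX\to\lie d/(\lie l+I_p)$.
\end{enumerate}
\end{definition}

The next construction is modelled on Drinfeld's Lagrangian subalgebras \cite{Dri2}, and on the Dirac structures that Liu and Xu attach to dynamical $r$-matrices \cite{LX}.

\begin{lemma}\label{involutive}
If the $T^i$ span $T^{1,0}X$ everywhere, an admissible subbundle exists.
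\end{lemma}
\bproof
Let $\cS$ be spanned by the sections
\[
S^i=(T^i,F^i),\qquad P_{\bW}=(\bW,\alpha^j(\bW)e_j),\qquad R_\eta=(0,\eta(T^j)e_j),
\]
where $\bW$ is a $(0,1)$-vector field and $\eta$ is a complex one-form. Only the $(1,0)$-part of $\eta$ matters. Properties (a) and (b) are clear. The space $I_p$ is the direct sum of the $n$-dimensional space $\{\eta(T^j)e_j\}\subset\lie l$ and the space $\{\xi_iF^i:\xi_iT^i=0\}$. So $\dim I_p=\dim\lie l$, the rank of $\cS$ is constant, and (c) holds.

It remains to bracket the generators. We claim that, for $\eta,\eta'$ of type $(1,0)$,
\begin{align}
[P_{\bW},P_{\bW'}]&=P_{[\bW,\bW']},\qquad [P_{\bW},R_\eta]=R_{\mathcal L_{\bW}\eta},\qquad [R_\eta,R_{\eta'}]=0,\label{B1}\\
[S^i,S^j]&=g^{ij}_kS^k+R_{dr^{ij}},\label{B2}\\
[S^i,R_\eta]&=R_{\mathcal L_{T^i}\eta}+c^i_{km}\eta(T^k)S^m,\label{B3}\\
[P_{\bW},S^i]&=P_{[\bW,T^i]^{0,1}}+R_{\iota_{\bW}d\alpha^i}-c^i_{km}\alpha^k(\bW)S^m.\label{B4}
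\end{align}
Here $d$ is the exterior derivative. The three identities \eqref{B1} restate the three equations \eqref{X1}. The vector parts of \eqref{B2}, \eqref{B3} and \eqref{B4} follow from the first equation of \eqref{X2}, the third equation of \eqref{X1} and the second equation of \eqref{X1}, respectively. We compute the $\lie d$-parts with \eqref{moving}.

The $\lie d$-part of $[S^i,S^j]$ is
\[
g^{ij}_kF^k+\big(t^{ijk}-T^ir^{jk}+T^jr^{ik}\big)e_k .
\]
By \eqref{X3} the coefficient of $e_k$ is $T^kr^{ij}$, which gives \eqref{B2}. The $\lie d$-part of $[S^i,R_\eta]$ is
\[
\big(T^i(\eta(T^j))-g^{ij}_k\eta(T^k)\big)e_j+c^i_{km}\eta(T^k)F^m .
\]
By \eqref{X2} the coefficient of $e_j$ is $(\mathcal L_{T^i}\eta)(T^j)$, which gives \eqref{B3}. The $\lie d$-part of $[P_{\bW},S^i]$ is
\[
\big(-\bW r^{ij}-T^i(\alpha^j(\bW))+g^{ij}_k\alpha^k(\bW)\big)e_j-c^i_{km}\alpha^k(\bW)F^m .
\]
By the second equation of \eqref{X2}, the coefficient of $e_j$ is
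\[
d\alpha^j(T^i,\bW)-T^i(\alpha^j(\bW))-d\alpha^i(T^j,\bW)=\alpha^j([\bW,T^i])+d\alpha^i(\bW,T^j),
\]
which gives \eqref{B4}.
\eproof

\subsection{A flat connection}

The subspaces $I_p$ may vary with $p$. We remove this variation by gauge transformations with values in $\exp\lie l$, using the compactness of $X$.

\begin{lemma}\label{flat}
Suppose that an admissible subbundle exists. Then there are a complex nilpotent algebra $\lie k$, a subalgebra $\lie u$ and a smooth $\lie k$-valued one-form $\omega$ on $X$ such that
\begin{equation}\label{cartan}
d\omega+\tfrac12[\omega,\omega]=0,\qquad \omega(T^{0,1}X)\subset\lie u,\qquad \omega\colon T^{1,0}_pX\stackrel{\cong}{\longrightarrow}\lie k/\lie u\ \text{ for all }p .
\end{equation}
\end{lemma}
\bproof
The $I_p$ form a subbundle $I$ of some rank $\nu$, and $[\cS,I]\subset I$. Let $E=\wedge^\nu\lie d$. As $\lie d$ is nilpotent, there is a complete flag $E=E_0\supset E_1\supset\cdots$ with $\lie d\cdot E_j\subset E_{j+1}$. Pick $\varepsilon_j\in E_j\setminus E_{j+1}$.

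If $\sigma$ is a local generator of the line bundle $\wedge^\nu I$ and $(v,x)\in\cS$, then $(v+x)\sigma$ is a multiple of $\sigma$. By (a), along any curve $\sigma$ solves a linear differential equation that preserves the flag. Hence the largest $j$ with $\wedge^\nu I_p\subset E_j$ does not depend on $p$. The normalization $\sigma\equiv\varepsilon_j$ modulo $E_{j+1}$ then defines a global generator $\sigma\colon X\to E$. For this generator $(v+x)\sigma$ lies in $E_{j+1}$, so
\begin{equation}\label{parallel}
(v+x)\sigma=0\qquad\text{for all }(v,x)\in\cS .
\end{equation}

Given a smooth complex function $f$ and $y\in\lie l$, conjugation by $e^{fy}$ is the automorphism
\[
(v,x)\longmapsto\big(v,\;e^{f\ad y}x-(vf)y\big)
\]
of the bracket \eqref{algebroid}. It sends $\cS$ to another admissible subbundle, for which \eqref{parallel} holds with $e^{fy}\sigma$ in place of $\sigma$. We claim that finitely many such changes make $\sigma$ constant.

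Suppose that $\sigma$ is congruent to a constant $\sigma_0$ modulo $E_j$. This is trivially so for $j=0$. Write $\sigma\equiv\sigma_0+f\varepsilon_j$ modulo $E_{j+1}$. Let $\lie l'=\{y\in\lie l:y\sigma_0\in E_j\}$, and define a linear function $\lambda$ on $\lie l'$ by $y\sigma_0\equiv\lambda(y)\varepsilon_j$ modulo $E_{j+1}$. Lift a $(0,1)$-vector $\bW$ to $(\bW,x)\in\cS$ with $x\in\lie l$. Equation \eqref{parallel} modulo $E_{j+1}$ says that $x\in\lie l'$ and $\bW f=-\lambda(x)$. If $\lambda=0$, then $f$ is holomorphic, hence constant. Otherwise take $y\in\lie l'$ with $\lambda(y)=-1$. Then $e^{fy}\sigma\equiv\sigma_0$ modulo $E_{j+1}$. The claim follows by induction on $j$.

Now $I$ is a fixed subalgebra of $\lie d$, and for every $(v,x)\in\cS$ the element $x$ lies in its normalizer $\lie n$. Put
\[
\lie k=\lie n/I,\qquad \lie u=(\lie l\cap\lie n+I)/I,\qquad \omega(v)=x+I .
\]
Closure of $\cS$ under \eqref{algebroid} is the first condition in \eqref{cartan}, and (b) gives the second. The natural map $\lie k/\lie u\to\lie d/(\lie l+I)$ is injective, because $\lie n\cap(\lie l+I)=\lie l\cap\lie n+I$. So (c) gives the third.
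\eproof

\subsection{Completeness}

The induction in the next proof follows the one used by Fried, Goldman and Hirsch for affine manifolds with unipotent holonomy \cite{FGH}.

\begin{lemma}\label{complete}
If $X$ carries a form $\omega$ as in Lemma \ref{flat}, then $X$ is biholomorphic to a complex nilmanifold.
\end{lemma}
\bproof
Let $K\supset U$ be the simply connected groups of $\lie k\supset\lie u$, and let $\tilde X$ be the universal cover. By flatness there is a smooth map $\Phi\colon\tilde X\to K$ with $\Phi^{-1}d\Phi=\omega$. It is equivariant for a homomorphism $\rho\colon\pi_1(X)\to K$, acting by left translations. By \eqref{cartan}, the induced map $\Delta\colon\tilde X\to K/U$ is a local biholomorphism. We first show that it is bijective.

Since $\lie k$ is nilpotent, there are complex subalgebras $\lie u=\lie k_0\subset\dots\subset\lie k_n=\lie k$, each an ideal of codimension one in the next. Let $K_j$ be their groups. Call the components of the fibres of $\tilde X\to K/K_j$ the $j$-leaves. A real vector $v$ is tangent to a $j$-leaf exactly when $\omega(v)\in\lie k_j$. We claim that $\Delta$ maps each $j$-leaf $L$, lying over $gK_j$, bijectively onto $gK_j/U$.

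For $j=0$ the leaves are points. For $j>0$, consider the map
\[
z\colon L\to gK_j/K_{j-1}\cong\CC .
\]
Its differential is $\omega$ modulo $\lie k_{j-1}$. Let $y\in\lie k_j$ represent $1\in\CC$. There are real vector fields $v_1,v_2$ on $X$ with $\omega(v_1)\equiv y$ and $\omega(v_2)\equiv iy$ modulo $\lie u$. As $X$ is compact, their lifts to $\tilde X$ are complete. Their flows preserve $L$, and translate $z$ in the real and the imaginary direction respectively. Following first one flow and then the other identifies $L$ with $z^{-1}(0)\times\CC$ over $\CC$. Hence every fibre of $z$ is non-empty and connected, so it is a $(j-1)$-leaf. By induction $\Delta$ maps it bijectively onto the corresponding fibre of $gK_j/U\to gK_j/K_{j-1}$. This proves the claim. For $j=n$ it says that $\Delta$ is bijective.

Thus $\rho$ is injective and $X=\Gamma\backslash K/U$, where $\Gamma=\rho(\pi_1(X))$ acts freely and properly. In particular $\Gamma$ is discrete in $K$. So it is a cocompact lattice in a closed connected real subgroup $G\subset K$ \cite[Chapter II]{Rag}. Both $X$ and $\Gamma\backslash G$ are closed aspherical manifolds with fundamental group $\Gamma$, whence $\dim_\RR G=2n$. The group $G$ acts properly on $K/U$, because its cocompact subgroup $\Gamma$ does. The stabilizers are compact subgroups of $K$, and are therefore trivial. So all orbits are open, and $G$ acts simply transitively on $K/U$ by biholomorphisms. This identifies $X$ with $\Gamma\backslash G$, carrying a left-invariant complex structure.
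\eproof

\subsection{The characterization}

\begin{theorem}\label{main}
For a compact complex manifold $X$ of dimension $n$, the following statements are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is biholomorphic to a complex nilmanifold.
\item Some weak morphism from a nilpotent DGA to $\DGA(X)$ is non-zero on $H^{2n}$.
\item $H^{2n}(\DGA(X))\neq0$, and for some weak morphism from a nilpotent DGA to $\DGA(X)$, the image in cohomology has a non-zero component in some $H^q(X,\wedge^nT_X)$.
\end{enumerate}
\end{theorem}
\bproof
Assume (1), and let $\Psi$ be a non-zero invariant $(n,0)$-form. The element $\overline\Psi\otimes\Psi^{-1}$ of $\DGA(\lie g,J)$ pairs with $\Psi^2$ under \eqref{serre} to $\pm\int_X\Psi\wedge\overline\Psi\neq0$. So the inclusion of $\DGA(\lie g,J)$ satisfies (2). By \eqref{serre}, (2) implies (3).

Assume (3). By Proposition \ref{weak=twisted}, the given map on cohomology is induced by a twisted morphism. Some product of the elements $T^i+\alpha^i$ then has a non-zero component with values in $\wedge^nT_X$. So the $T^i$ span $T^{1,0}X$ at some point. By \eqref{serre} and Lemma \ref{span} they span everywhere. Lemmas \ref{involutive}, \ref{flat} and \ref{complete} give (1).
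\eproof

Condition (2) depends only on $n$ and on the equivalence class of $\DGA(X)$.

\begin{corollary}\label{rigid}
If $X$ is a compact complex manifold and $\DGA(X)\simeq\DGA(X')$ for a complex nilmanifold $X'$ of the same dimension, then $X$ is a complex nilmanifold.
\end{corollary}

\begin{remark}\rm
The bracket cannot be dropped. Nakamura's parallelizable solvmanifold with $h^{0,1}=3$ \cite{Nak} has trivial tangent bundle, and $H^*(X,\mathcal O)$ is the exterior algebra on $d\bar z_1$, $e^{-z_1}d\bar z_2$ and $e^{z_1}d\bar z_3$. As a differential graded algebra, its DGA is quasi-isomorphic to that of a torus. Yet it is not a nilmanifold.
\end{remark}

\section{Classification of Weak Mirror Pairs}\label{sec:class}

\subsection{Equivalence of nilpotent DGAs}

Changing the complement $\lie l^*$ in a Manin triple is Drinfeld's twist \cite{Dri1}. The next proposition says that equivalence forgets exactly this choice. It is the nilpotent counterpart of Safronov's description of $1$-shifted Poisson structures on classifying stacks \cite{Saf}.

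\begin{proposition}\label{pairs}
The nilpotent DGAs $A$ and $A'$ of two Manin triples $(\lie d,\lie l,\lie l^*)$ and $(\lie d',\lie l',\lie l'^*)$ are equivalent if and only if some isometric Lie algebra isomorphism $\lie d\to\lie d'$ carries $\lie l$ onto $\lie l'$.
\end{proposition}
\bproof
By Proposition \ref{weak=twisted} and its proof, $A\simeq A'$ exactly when there is a twisted morphism $\Theta$ from $A$ to $A'$ that is bijective on cohomology. The top exterior power of a nilpotent algebra survives in cohomology. So this bijectivity holds exactly when the $a^i$ form a basis of $\lie l'^*$.

Here the $r^{ij}$ are constants. Equation \eqref{E1} says that $\lie l'$ has structure constants $c^k_{ij}$ in the dual basis. By \eqref{moving}, equation \eqref{E3} says that the $F^i$ span a subalgebra $\lie m$. Equation \eqref{E2} says that $F^i\mapsto a^i$ is an isomorphism $\lie m\to\lie l'^*$. Together they say that the triples $(\lie d,\lie l,\lie m)$ and $(\lie d',\lie l',\lie l'^*)$ are isomorphic. Finally, every isotropic complement of $\lie l$ is spanned by the $F^i$ for a unique skew matrix $(r^{ij})$.
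\eproof

With Corollary \ref{rigid} and Theorem \ref{HST}, this describes all compact complex manifolds that share their dimension and DGA with a given complex nilmanifold. They are the complex nilmanifolds with the same pair $(\lie d,\lie l)$ in \eqref{triple}.

\begin{lemma}\label{ideal}
Let $J$ be a complex structure on a nilpotent algebra $\lie g$, and let $\lie h$ be a complex nilpotent algebra. Then $\DGA(\lie g,J)$ is equivalent to $\wedge\lie h^*$ with zero bracket if and only if $\lie g_\CC$ has an abelian ideal $\lie a$ with $\lie g_\CC=\lie g^{0,1}\ltimes\lie a$ and $\lie h\cong\lie g^{0,1}\ltimes\lie a^*$.
\end{lemma}
\bproof
We use the notation \eqref{triple}. By Proposition \ref{pairs}, equivalence means that $\lie l\cong\lie h$ and that $\lie l$ has a complement $\lie m$ in $\lie d$ that is an isotropic abelian ideal.

Given $\lie m$, compose the inclusion $\lie g_\CC\to\lie d$, the projection $\varpi\colon\lie d\to\lie l$ along $\lie m$, and the quotient map $\lie l\to\lie g^{0,1}$. This homomorphism is the identity on $\lie g^{0,1}$, so its kernel $\lie a$ is an ideal complementary to $\lie g^{0,1}$. For $x,y\in\lie a$, the elements $\varpi x$ and $\varpi y$ lie in the ideal $\lie g_\CC^*$, and $[x-\varpi x,y-\varpi y]=0$. Reducing modulo $\lie g^*_\CC$ gives $[x,y]=0$.

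Conversely, given $\lie a$, let $\lie m$ be the sum of $\lie a$ and its annihilator. In both directions $\lie g^{*(1,0)}\cong\lie a^*$ as a $\lie g^{0,1}$-module, so $\lie l\cong\lie g^{0,1}\ltimes\lie a^*$.
\eproof

\subsection{Mirror images of nilmanifolds}

We use Nomizu's theorem that invariant forms compute the de Rham cohomology of a nilmanifold \cite{Nom}.

\begin{theorem}\label{mirror}
Let $Y=\Lambda\backslash H$ be a nilmanifold of dimension $2n$ with any symplectic form $\Omega$, and let $X$ be any compact complex $n$-fold. They form a weak mirror pair if and only if $X$ is a complex nilmanifold $(\Gamma\backslash G,J)$ and $\lie g_\CC$ has an abelian ideal $\lie a$ such that
\begin{equation}\label{dual}
\lie g_\CC=\lie g^{0,1}\ltimes\lie a,\qquad \lie h_\CC\cong\lie g^{0,1}\ltimes\lie a^* .
\end{equation}
\end{theorem}
\bproof
By Lemma \ref{zero} and Nomizu's theorem, $\DGA(Y,\Omega)$ is equivalent to the nilpotent DGA $\wedge\lie h_\CC^*$ with zero bracket. Its cohomology in degree $2n$ is non-zero. So a mirror image is a complex nilmanifold by Theorem \ref{main}. Now apply Theorem \ref{HST} and Lemma \ref{ideal}.
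\eproof

Much less than a nilmanifold is needed to force the conclusion.

\begin{theorem}\label{either}
For a weak mirror pair $X$, $(Y,\Omega)$ of real dimension $2n$, the following statements are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is a complex nilmanifold.
\item $T_X$ is unipotent.
\item Some map from $Y$ to a nilmanifold is bijective on real cohomology.
\item Some map from $Y$ to a nilmanifold, of any dimension, is non-zero on real cohomology of degree $2n$.
\end{enumerate}
\end{theorem}
\bproof
By Lemma \ref{zero}, $\DGA(X)\simeq\DGA(Y,0)$. We know that (1) implies (2), and (3) clearly implies (4). Under (4) we may take the map smooth. Pulling back invariant forms gives a homomorphism from a nilpotent DGA with zero bracket to $\DGA(Y,0)$, non-zero on $H^{2n}$. Theorem \ref{main} gives (1).

Assume (1). By Theorem \ref{HST}, the complex minimal model of $Y$ is $\wedge\lie l^*$, with $\lie l$ as in \eqref{triple}. So the rational minimal model has finitely many generators, all of degree one. By \cite{Sul} it is the cochain algebra of the Malcev Lie algebra of $\pi_1(Y)$. Hence $\pi_1(Y)$ has a largest torsion-free nilpotent quotient, and the map to the corresponding nilmanifold satisfies (3).

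Assume (2). Choose a smooth frame $\beta^1_0,\dots,\beta^n_0$ of $T^{1,0}X$ that lifts holomorphic generators of the successive quotients. Then $\dbar\beta^j_0=\sum_{0<k<j}\beta^j_k\wedge\beta^k_0$ for some $(0,1)$-forms $\beta^j_k$. From $\dbar{}^2=0$ we get
\[
\dbar\beta^j_i=\sum_{i<k<j}\beta^j_k\wedge\beta^k_i\qquad(0\le i<j\le n).
\]
These are the structure equations of the algebra $\lie t$ of strictly triangular matrices of size $n+1$. So we have a map of differential graded algebras $\wedge\lie t^*\to\DGA(X)$. It sends a cocycle to $\beta^1_0\wedge\dots\wedge\beta^n_0$, a non-zero class in $H^0(X,\wedge^nT_X)$. Replace all brackets in the chain from $\DGA(X)$ to $\DGA(Y,0)$ by zero. Proposition \ref{weak=twisted} then yields a map of differential graded algebras $\wedge\lie t^*\to\DGA(Y,0)$ that induces the corresponding map on cohomology. It preserves the zero brackets. Followed by the original chain, it is a weak morphism as in Theorem \ref{main}(3). This gives (1).
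\eproof

For instance, let $n\geq2$ and let $Y$ be a symplectic blow-up of a nilmanifold at a point. It satisfies (4). It fails (3), since it has the fundamental group of that nilmanifold and a larger second Betti number. So it has no weak mirror image.

\section{Application}\label{sec:appl}

\subsection{Six-dimensional algebras}

We name algebras as in \cite{CP}, by listing the differentials of a basis:
\begin{align*}
\lie h_1&=(0,0,0,0,0,0), & \lie h_8&=(0,0,0,0,0,12),\\
\lie h_3&=(0,0,0,0,0,12+34), & \lie h_9&=(0,0,0,0,12,14+25),\\
\lie h_4&=(0,0,0,0,12,14+23), & \lie h_{10}&=(0,0,0,12,13,14),\\
\lie h_6&=(0,0,0,0,12,13), & \lie h_{11}&=(0,0,0,12,13,14+23),\\
\lie h_7&=(0,0,0,12,13,23), & \lie h_{17}&=(0,0,0,0,12,15).
\end{align*}
Each of these ten is the only real form of its complexification \cite{deG}. Let $\lie t_m$ denote the strictly upper triangular matrices of size $m$. There are twenty-six symplectic nilpotent algebras of dimension six. Neither $\lie h_3$ nor any real form of $\lie t_4$ is among them. The algebra $\lie h_{17}$ is symplectic, with the form $16+25+34$, but it has no complex structure. See \cite{Sal} for these facts.

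To apply \eqref{dual}, we list the nilpotent representations of a three-dimensional nilpotent algebra $\lie u$ on $\lie a=\CC^3$. The algebra $\lie u$ is $\CC^3$ or $\lie t_3$, and its image is conjugate to a subalgebra of $\lie t_3$. A non-faithful representation of $\lie t_3$ factors through the abelianization, on which automorphisms induce all of $\mathrm{GL}_2$. So the image determines the representation up to automorphisms of $\lie u$. Table \ref{tab} shows all cases, with $E_{ij}$ the matrix units and $N=E_{12}+E_{23}$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|c|l|}
\hline
$\lie u$ & image & $\lie u\ltimes\lie a$ & $\lie u\ltimes\lie a^*$ & non-zero products\\
\hline
$\CC^3$ & $0$ & $\lie h_1$ & $\lie h_1$ & none\\
$\CC^3$ & $\langle E_{13}\rangle$ & $\lie h_8$ & $\lie h_8$ & $x_1x_1=x_2$\\
$\CC^3$ & $\langle N\rangle$ & $\lie h_{17}$ & $\lie h_{17}$ & \\
$\CC^3$ & $\langle N,N^2\rangle$ & $\lie h_9$ & $\lie h_9$ & $x_1x_1=x_2,\ x_1x_2=x_2x_1=x_3$\\
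$\CC^3$ & $\langle E_{12},E_{13}\rangle$ & $\lie h_3$ & $\lie h_6$ & $x_1x_1=x_2x_2=x_3$\\
$\CC^3$ & $\langle E_{13},E_{23}\rangle$ & $\lie h_6$ & $\lie h_3$ & \\
\hline
$\lie t_3$ & $0$ & $\lie h_8$ & $\lie h_8$ & \\
$\lie t_3$ & $\langle E_{13}\rangle$ & $\lie h_6$ & $\lie h_6$ & $x_1x_2=x_3$\\
$\lie t_3$ & $\langle N\rangle$ & $\lie h_{10}$ & $\lie h_{10}$ & $x_1x_1=x_2,\ x_1x_2=x_3$\\
$\lie t_3$ & $\langle N,N^2\rangle$ & $\lie h_{11}$ & $\lie h_{11}$ & $x_1x_1=x_2,\ x_1x_2=2x_3,\ x_2x_1=x_3$\\
$\lie t_3$ & $\langle E_{12},E_{13}\rangle$ & $\lie h_4$ & $\lie h_7$ & $x_1x_2=-x_2x_1=x_3$\\
$\lie t_3$ & $\langle E_{13},E_{23}\rangle$ & $\lie h_7$ & $\lie h_4$ & $x_1x_1=x_2,\ x_2x_1=x_3$\\
$\lie t_3$ & $\lie t_3$ & $\lie t_4$ & $\lie t_4$ & \\
\hline
\end{tabular}
\end{center}
\caption{Dual semi-direct products in dimension six, over $\CC$.}\label{tab}
\end{table}

An entry in the last column realizes its row by a complex structure, through the construction of \cite{CLP}. The entry defines a product on $\RR^3$. Its commutator is a Lie algebra $\lie b$, and left multiplication is a representation of $\lie b$. On $\lie g=\lie b\ltimes\RR^3$, the subalgebra $\{(x,ix):x\in\lie b_\CC\}$ is $\lie g^{0,1}$ for a complex structure. It acts on $\lie a=0\oplus\CC^3$ with the stated image. The structure constants are rational, so a lattice exists.

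\subsection{$\lie h_9$, $\lie h_{10}$ and $\lie h_{11}$}

\begin{proposition}\label{h11}
Let $(J,\Omega)$ be any pseudo-K\"ahler structure on $\lie g=\lie h_9$, $\lie h_{10}$ or $\lie h_{11}$. Then $(\Gamma\backslash G,J)$ and $(\Gamma\backslash G,\Omega)$ form a weak mirror pair.
\end{proposition}
\bproof
In dimension six, the complex structure of a pseudo-K\"ahler pair is nilpotent \cite{CFU}. So the centre $\lie z_1$ contains a $J$-invariant plane, and the second centre $\lie z_2$ contains a $J$-invariant subspace of dimension four. For these three algebras $\dim\lie z_1=2$ and $\dim\lie z_2=4$, so $J$ preserves both.

In the basis dual to the one listed above, let $\lie a=\langle e_1,e_5,e_6\rangle$ for $\lie h_9$, and $\lie a=\langle e_2,e_4,e_6\rangle$ for $\lie h_{10}$ and $\lie h_{11}$. This is an abelian ideal. It induces a real line in each of the complex lines $\lie z_1$, $\lie z_2/\lie z_1$ and $\lie g/\lie z_2$. Hence $\lie g=\lie a\oplus J\lie a$, and $\lie g_\CC=\lie g^{0,1}\ltimes\lie a_\CC$. By Table \ref{tab} the dual semi-direct product is again $\lie g_\CC$. Theorem \ref{mirror} applies.
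\eproof

\subsection{Conclusion}

We discard the rows of Table \ref{tab} whose third entry has no complex structure or whose fourth entry is not symplectic. Every remaining pair of algebras is realized in the last column. Theorem \ref{mirror} now gives the following.

\begin{theorem}\label{six}
A symplectic nilmanifold of dimension six has a weak mirror image among compact complex threefolds if and only if its Lie algebra is one of
\[
\lie h_1,\quad\lie h_4,\quad\lie h_6,\quad\lie h_7,\quad\lie h_8,\quad\lie h_9,\quad\lie h_{10},\quad\lie h_{11}.
\]
The mirror images are complex nilmanifolds. Their algebra is $\lie h_7$ for $\lie h_4$, it is $\lie h_4$ for $\lie h_7$, and it is $\lie h_3$ or $\lie h_6$ for $\lie h_6$. In the other five cases the two algebras are the same.
\end{theorem}

\begin{theorem}\label{self}
A six-dimensional nilpotent algebra has a pseudo-K\"ahler structure whose complex and symplectic DGAs are equivalent if and only if it is one of $\lie h_1$, $\lie h_6$, $\lie h_8$, $\lie h_9$, $\lie h_{10}$ and $\lie h_{11}$.
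\end{theorem}
\bproof
Every six-dimensional nilpotent group has a lattice. By Theorem \ref{HST} and Nomizu's theorem, the invariant DGAs are equivalent to those of the nilmanifold. So necessity follows from Theorem \ref{six}. All six algebras have pseudo-K\"ahler structures, and for the first three the two DGAs are isomorphic \cite[Section 5]{CP}. Proposition \ref{h11} covers the rest.
\eproof

\begin{remark}\rm
Cleyton and Poon proved that for no pseudo-K\"ahler structure on $\lie h_{11}$ is there a single quasi-isomorphism between the two invariant DGAs \cite[Section 5.5]{CP}. By Proposition \ref{h11}, a chain always joins them. Their obstruction thus belongs to the choice of the complement $\lie l^*$, which the homotopy type does not record.
\end{remark}

\end{document}
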